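\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\begin{center}
{\Large\bf BURNSIDE--HALL BOUNDS FOR\\[2mm]
BRAUER--PICARD GROUPS AND\\[2mm]
HOPF ALGEBRA AUTOMORPHISMS}
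\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em

\noindent{\sc Abstract}\\[3pt]
For an integral fusion category of dimension $D$ we give an explicit integer,
depending only on $D$, that is divisible by the order of the Brauer--Picard
group. If $D=p^m$ is a prime power, this integer is the order of the split
orthogonal group $O^+_{2m}(\F_p)$, and it is attained. We thereby determine the
maximum, and the least common multiple, of the orders of the Brauer--Picard
groups of integral fusion categories of any given prime power dimension.
\\
The result follows from a divisibility theorem for the group of braided
autoequivalences of a weakly integral modular category, which is obtained from
the traces of this group on spaces of conformal blocks. We also show that the
order of the automorphism group of a semisimple Hopf algebra of dimension $n$
divides $\prod_{d|n,\,d<n}(n-d)$. For $n=p^k$ this is the order of $GL_k(\F_p)$.

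\section{Introduction}

Fusion categories and semisimple Hopf algebras share with finite groups the
property of having only finitely many symmetries. For Hopf algebras this is a
theorem of Radford \cite{Ra}, see also \cite{EG}. For a fusion category $\C$ the
relevant group is the Brauer--Picard group $\BrPic(\C)$ of invertible
$\C$-bimodule categories. It governs the graded extensions of $\C$ and is
isomorphic to the group of braided autoequivalences of the center $\Z(\C)$
\cite{ENO2}. Its finiteness is a consequence of Ocneanu rigidity
\cite{ENO1,ENO2}.

These finiteness proofs rest on the absence of deformations, and they do not say
how large the groups can be. For finite groups there is a classical answer, due
to Burnside and Hall \cite{Ha}: if $|G|=p^k$, then $|\Aut(G)|$ divides
$|GL_k(\F_p)|$, so that the elementary abelian group is extremal. Brauer--Picard
groups have been computed for several families of categories
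\cite{ENO2,NR,MN}. In particular, for the category of $(\mathbb Z/p)^m$-graded
vector spaces one obtains the isometry group $O^+_{2m}(\F_p)$ of the split
quadratic form on $\F_p^{2m}$ \cite{ENO2}. This raises the problem of bounding
$\BrPic(\C)$ in terms of the dimension of $\C$, and of deciding whether the
elementary abelian example is again extremal. We are not aware of an earlier
answer to either question. We prove:

\medskip\noindent{\bf Theorem}\\[2pt]{\it
Let $\C$ be an integral fusion category over $\mathbb C$ of Frobenius--Perron
dimension $D>1$, and let $s$ be the number of primes dividing $D$. Then
$|\BrPic(\C)|$ divides
$$
  2^s\,(D-1)\prod_{d|D,\ 1<d<D}(D^2-d^2)\,.
$$
For $D=p^m$ this number equals $|O^+_{2m}(\F_p)|$, which is the order of the
Brauer--Picard group of $\mathrm{Vec}_{(\mathbb Z/p)^m}$.}
\medskip

For odd $D$ integrality is automatic \cite[Cor.\,3.11]{GN}. The theorem is thus
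optimal in every prime power dimension. For other $D$ it gives a bound of the
form $\exp(D^{o(1)})$, which we do not expect to be optimal. No unitarity is
assumed, and we use no structure theory of fusion categories.

The argument goes back to an observation of Blichfeldt \cite{Bl}, which is also
the basis of Schur's bound for finite rational matrix groups (see \cite{Se}). If
a faithful character of a finite group takes few values, then some polynomial in
it vanishes away from the identity, and the value of this polynomial at the
identity is divisible by the group order. We apply this idea to the spaces of
conformal blocks of a modular category. The traces of an autoequivalence on these
spaces are given by a twisted Verlinde formula, of the kind studied in
\cite{FS,BBCW,De}. For weakly integral categories all the terms in this formula
are powers of divisors of the dimension.

By itself this leads to a general linear group instead of an orthogonal one. Two
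further ingredients make the bound sharp. A determinant homomorphism, which
extends the one used for pointed categories in \cite{ENO2}, removes half of the
possible values. Inserting the twist on one handle then replaces the factor
$D^2-1$ by $D-1$.

\medskip

The sections are arranged as follows. Section \ref{sec2} fixes notation for
modular categories and their invertible module categories. In Section \ref{sec3}
we compute the traces of autoequivalences on conformal blocks. Section \ref{sec4}
contains the divisibility theorem for modular categories and derives the theorem
above from it. In Section \ref{sec5} we treat automorphisms of semisimple Hopf
algebras, for which there is a direct argument. Appendix \ref{appA} collects what
we need about gauging a cyclic group, and Appendix \ref{appB} describes the
physical meaning of the objects involved.

\section{Modular categories and their symmetries}\label{sec2}

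\subsection{Weakly integral modular categories}

We work over $\mathbb C$, and $\mathbb A$ denotes the ring of all algebraic
integers. For a semisimple category $\M$ we write $\Irr(\M)$ for a set of
representatives of its simple objects. General background can be found in
\cite{EGNO}.

\begin{defi}
(a) A fusion category is \emph{weakly integral} iff its Frobenius--Perron
dimension is an integer. It is \emph{integral} iff the Frobenius--Perron
dimension $d_X$ of every object $X$ is an integer.
\\[2pt]
(b) By a \emph{weakly integral modular category} we mean a weakly integral fusion
category with a non-degenerate braiding.
\end{defi}

In a weakly integral fusion category $d_X^2$ is an integer for every simple $X$,
and there is a unique spherical structure for which the categorical dimensions
are the numbers $d_X$ \cite[Props.\,8.23,\,8.24,\,8.27]{ENO1}. We always use this
structure. By uniqueness it is preserved by tensor autoequivalences, and so the
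twist $\theta$ is preserved by braided ones.

Let $\D$ be a weakly integral modular category, with unnormalized $S$-matrix
$S_{Z,W}$. For simple $Z$ the map $\chi_Z\colon W\mapsto S_{Z,W}/d_Z$ is a ring
homomorphism from the Grothendieck ring to $\mathbb A$, and
$\chi_Z(W^*)=\overline{\chi_Z(W)}$. The matrix $S$ is symmetric and satisfies
\begin{equation}\label{orth}
  \sum_{W\in\Irr(\D)}S_{Z,W}\,\overline{S_{Z',W}}=\FPdim(\D)\,\delta_{Z,Z'}\,.
\end{equation}

From now until the end of Section \ref{sec4}, $\B$ is a weakly integral modular
category of dimension $n=\FPdim(\B)>1$. We denote by $\Gamma$ the group of
isomorphism classes of braided autoequivalences of $\B$, which is finite
\cite[Thm.\,2.31]{ENO1}, and by $\Inv(\B)$ the group of invertible objects. We
also set
\begin{equation}
  b:=\frac n{|\Inv(\B)|}\qquad\text{and}\qquad
  \tau:=\sum_{Y\in\Irr(\B)}\theta_Y\,d_Y^2\,.
\end{equation}
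The number $b$ is an integer \cite[Prop.\,8.15]{ENO1}. The Gauss sum $\tau$
satisfies $\tau\bar\tau=n$, and $\tau/\bar\tau$ is a root of unity
\cite[Sects.\,8.15,\,8.18]{EGNO}.

\subsection{Invertible module categories}

By \cite[Thm.\,1.1 and Sect.\,5]{ENO2}, $\Gamma$ is isomorphic to the group
$\Pic(\B)$ of invertible $\B$-module categories. Let $\M_\phi$ be the module
category that corresponds to $\phi\in\Gamma$. According to Proposition
\ref{crossed}, $\M_\phi$ is a homogeneous component of a weakly integral fusion
category $\B^\times$ with trivial component $\B$. Hence the objects $X$ of
$\M_\phi$ have Frobenius--Perron dimensions $d_X$.

\begin{lem}\label{dims}
{\rm(i)} For $X\in\M_\phi$ the number $d_X^2$ is the Frobenius--Perron dimension
of the internal end of $X$. In particular it does not depend on the choice of
$\B^\times$. It is an integer if $X$ is simple.
\\[2pt]
{\rm(ii)} If $\M_\phi$ contains an object with $d_X=1$, then $\phi=1$.
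\end{lem}

\begin{proof}
(i) The internal end of $X$ is $X\otimes X^*\in\B$, and $\B^\times$ is weakly
integral.
\\[2pt]
(ii) Such an $X$ is invertible in $\B^\times$. Thus $Y\mapsto Y\otimes X$ is an
equivalence of module categories from $\B$ to $\M_\phi$, and $\M_\phi$ is the unit
of $\Pic(\B)$.
\end{proof}

\section{Traces on spaces of conformal blocks}\label{sec3}

\subsection{The action of $\Gamma$}

\begin{defi}
For $\Gamma$-stable subsets $I,I_1,\dots,I_h$ of $\Irr(\B)$ we set
\begin{equation}
  L_I:=\bigoplus_{Y\in I}Y\otimes Y^*\quad\text{and}\quad
  V(I_1,\dots,I_h):=\Hom_\B(\one,L_{I_1}\otimes\dots\otimes L_{I_h})\,.
\end{equation}
If all $I_i$ equal $\Irr(\B)$, we denote this space by $V_h$. We allow $h=0$.
\end{defi}

\begin{lem}\label{action}
The spaces $V(I_1,\dots,I_h)$ are linear representations of $\Gamma$.
\end{lem}

\begin{proof}
Let $\phi$ be a braided autoequivalence. For $Y\in I$ choose an isomorphism
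$\alpha\colon\phi(Y)\to Y'$ with $Y'\in I$. The composite
\begin{equation}
  \phi(Y\otimes Y^*)\;\cong\;\phi(Y)\otimes\phi(Y)^*
  \xrightarrow{\ \alpha\otimes(\alpha^{-1})^*\ }Y'\otimes Y'^*
\end{equation}
is unchanged when $\alpha$ is rescaled. These maps therefore define a canonical
isomorphism $\iota_\phi\colon\phi(L_I)\to L_I$. Since no choice is involved, we
have $\iota_{\phi\psi}=\iota_\phi\circ\phi(\iota_\psi)$. A monoidal isomorphism
$\eta\colon\phi\to\phi'$ acts on $\phi(Y)\otimes\phi(Y)^*$ as
$\eta_Y\otimes(\eta_Y^{-1})^*$, so that
$\iota_{\phi'}\circ\eta_{L_I}=\iota_\phi$.

Now let $\phi$ act by
$v\mapsto(\iota_\phi\otimes\dots\otimes\iota_\phi)\circ\phi(v)$, with the monoidal
structure of $\phi$ understood. The two identities show that this is an action
and that it only depends on the class of $\phi$ in $\Gamma$.
\end{proof}

\subsection{The trace formula}

The next statement is a form of the twisted Verlinde formula, compare
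\cite{BBCW,De}. We include a proof, as we need the version with arbitrary subsets
$I_i$. We write $I^\phi$ for the set of fixed points of $\phi$ in $I$.

\begin{prop}\label{trace}
Let $\phi\in\Gamma$. There are non-negative real algebraic integers $w_X(Y)$, for
$X\in\Irr(\M_\phi)$ and $Y\in\Irr(\B)^\phi$, with the following properties.
\\[2pt]
{\rm(i)} For all $\Gamma$-stable subsets $I_1,\dots,I_h$,
\begin{equation}\label{tr}
  \Tr\big(\phi\,|\,V(I_1,\dots,I_h)\big)
  =\sum_{X\in\Irr(\M_\phi)}\frac{d_X^2}n\;\prod_{i=1}^h\ \sum_{Y\in I_i^\phi}w_X(Y)\,.
\end{equation}
{\rm(ii)} $w_X(\one)=1$ and $\sum_Y w_X(Y)=n/d_X^2$.
\\[2pt]
{\rm(iii)} If $\phi=1$ and $X$ is invertible, then $w_X(Y)=d_Y^2$.
\end{prop}

\begin{proof}
We use the cyclic group $G=\langle g\rangle$ of order $N$ and the modular category
$\D=(\B^\times)^G$ of dimension $N^2n$ from Appendix \ref{appA}. For $\phi=1$ we
take $G$ trivial, so that $\D=\B$. The characters $\pi\in\widehat G$ are invertible
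objects of $\D$. By Lemma \ref{gauge}, a simple object $Z$ of $\D$ lies over
$\M_\phi$ iff $\chi_Z(\pi)=\pi(g)$ for all $\pi$. It lies in the subcategory
$\B^G$ iff $\chi_Z(\pi)=1$ for all $\pi$. For any simple $Z$ and $W$ we have
\begin{equation}\label{shift}
  S_{\pi\otimes Z,W}=d_W\,\chi_W(\pi)\,\chi_W(Z)=\chi_W(\pi)\,S_{Z,W}\,.
\end{equation}

Over each $X\in\Irr(\M_\phi)$ there are exactly $N$ simple objects of $\D$. They
form a free $\widehat G$-orbit and have dimension $d_X$. By (\ref{shift}) their
characters agree on $\B^G$, and we denote the common restriction by $\chi_X$.
Likewise, over each $Y\in\Irr(\B)^\phi$ there is a free $\widehat G$-orbit of simple
objects of $\B^G$. We pick one of them, $\widetilde Y$, and define
\begin{equation}
  w_X(Y):=\chi_X(\widetilde Y\otimes\widetilde Y^*)=|\chi_X(\widetilde Y)|^2 .
\end{equation}
This does not depend on the choice of $\widetilde Y$. We will also use that
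\begin{equation}\label{vanish}
  \chi_X(W)=0\quad\text{if }W\in\B^G\text{ and }\pi\otimes W\cong W
  \text{ for some }\pi\ne1\,,
\end{equation}
which holds because $\chi_X(\pi)=\pi(g)\ne1$.

\smallskip\noindent
(i) For $W\in\B^G$ with underlying object $W_0$, the space $\Hom_\B(\one,W_0)$ is a
$G$-module. The multiplicity of $\pi$ in it is $\dim\Hom_\D(\pi,W)$, which by
(\ref{orth}) equals
$(N^2n)^{-1}\sum_Z d_Z^2\,\overline{\chi_Z(\pi)}\,\chi_Z(W)$. We multiply by
$\pi(g)$ and sum over $\pi$. Only the objects $Z$ over $\M_\phi$ remain, each with
a factor $N$, and there are $N$ of them for every $X$. Hence
\begin{equation}\label{trW}
  \Tr\big(g\,|\,\Hom_\B(\one,W_0)\big)
  =\sum_{X\in\Irr(\M_\phi)}\frac{d_X^2}n\,\chi_X(W)\,.
\end{equation}

The isomorphisms $\iota$ from the proof of Lemma \ref{action} make $L_I$ an object
of $\B^G$. It is the direct sum of its parts $L_O$, for the $G$-orbits $O$ in $I$.
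If $O=\{Y\}$, then $L_O\cong\widetilde Y\otimes\widetilde Y^*$. If $O$ has more than
one element, choose $\pi\ne1$ that is trivial on the stabilizer of $Y\in O$.
Multiplying the summand that belongs to $k(Y)$ by $\pi(k)$, for $k\in G$, shows
that $\pi\otimes L_O\cong L_O$. By (\ref{vanish}) we therefore have
$\chi_X(L_I)=\sum_{Y\in I^\phi}w_X(Y)$. Inserting
$W=L_{I_1}\otimes\dots\otimes L_{I_h}$ into (\ref{trW}) gives (\ref{tr}).

\smallskip\noindent
(ii) The first equality is clear. Let $Z$ be a simple object over $X$. On
$\Irr(\D)$, the function $W\mapsto N^{-1}\sum_\pi\chi_W(\pi)$ is the indicator
function of $\Irr(\B^G)$. Using (\ref{shift}), (\ref{orth}) and the freeness of the
orbit of $Z$, we get
\begin{equation}
  \sum_{W\in\Irr(\B^G)}|S_{Z,W}|^2
  =\frac1N\sum_{\pi}\sum_{W\in\Irr(\D)}S_{\pi\otimes Z,W}\,\overline{S_{Z,W}}
  =Nn\,.
\end{equation}
A simple $W$ that does not lie over a fixed point of $\phi$ has a non-trivial
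stabilizer in $\widehat G$, and by (\ref{vanish}) it does not contribute. The left
hand side is thus $N\,d_X^2\sum_Yw_X(Y)$.

\smallskip\noindent
(iii) The monodromy of an invertible object $X$ with a simple object $Y$ is a root
of unity. Hence $|\chi_X(Y)|=d_Y$.
\end{proof}

For $X\in\Irr(\M_\phi)$ we abbreviate
\begin{equation}
  f_X:=\sum_Yw_X(Y)=\frac n{d_X^2}\qquad\text{and}\qquad
  \gamma_X:=\sum_Y\theta_Y\,w_X(Y)\,.
\end{equation}

\begin{cor}\label{values}
{\rm(i)} $f_X$ and $d_X^2$ are divisors of $n$. If $\phi\ne1$, then $f_X<n$.
\\[2pt]
{\rm(ii)} If $f_X=1$, then $\gamma_X=1$. If $\phi=1$ and $f_X=n$, then
$\gamma_X=\tau$.
\\[2pt]
{\rm(iii)} For every polynomial $F\in\mathbb Z[x,y]$ the function
\begin{equation}
  \Psi_F(\phi):=\sum_{X\in\Irr(\M_\phi)}f_X^{-1}\,F(f_X,\gamma_X)
\end{equation}
is an $\mathbb A$-linear combination of characters of $\Gamma$.
\end{cor}

\begin{proof}
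(i) By Lemma \ref{dims}(i) the number $f_X$ is rational. It is also a sum of
algebraic integers, and hence an integer. The last assertion is Lemma
\ref{dims}(ii).
\\[2pt]
(ii) If $f_X=1=w_X(\one)$, then all other $w_X(Y)$ vanish, because they are
non-negative. The second statement follows from Proposition \ref{trace}(iii).
\\[2pt]
(iii) For a root of unity $\zeta$, the set $I_\zeta$ of those $Y$ with
$\theta_Y=\zeta$ is $\Gamma$-stable. By (\ref{tr}), for $F=x^iy^j$ the function
$\Psi_F$ is the character of
$$
  \sum_{\zeta_1,\dots,\zeta_j}\zeta_1\cdots\zeta_j\;
  V\big(I_{\zeta_1},\dots,I_{\zeta_j},\Irr(\B),\dots,\Irr(\B)\big)\,,
$$
where $\Irr(\B)$ appears $i$ times.
\end{proof}

\section{Divisibility}\label{sec4}

\subsection{The determinant}

Let $Q$ be the subgroup of $\mathbb Q_{>0}^\times/(\mathbb Q_{>0}^\times)^2$
generated by the primes dividing $n$. Its order is $2^s$, where $s$ is the number
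of these primes. We write $[a]$ for the class of $a$, and we let
$E:=\{[d_Y^2]\mid Y\in\Irr(\B)\}$. By Corollary \ref{values}(i), $E$ is contained
in $Q$. It is trivial iff $\B$ is integral.

\begin{prop}\label{det}
$E$ is a subgroup of $Q$. The class of $[d_X^2]$ in $Q/E$ is the same for all
$X\in\Irr(\M_\phi)$, and it defines a group homomorphism
$\det\colon\Gamma\to Q/E$.
\end{prop}

\begin{proof}
Square roots of distinct square-free integers are linearly independent over
$\mathbb Q$. Consequently, if $U$ is an object of a weakly integral fusion category
and $d_U^2$ is an integer, then $[d_{U'}^2]=[d_U^2]$ for every simple summand $U'$
of $U$ (compare \cite[Thm.\,3.10]{GN}).

Taking for $U$ a product of two simple objects of $\B$ shows that $E$ is a
subgroup. The module category $\M_\phi$ is indecomposable, so for a fixed simple
$X$ each of its simple objects is a summand of $Y\otimes X$ for some
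$Y\in\Irr(\B)$. This shows that $\det(\phi)$ is well defined.

Let $X\in\Irr(\M_\phi)$ and $X'\in\Irr(\M_\psi)$, with internal ends $A$ and $A'$.
Then $\M_\phi$ and $\M_\psi$ are the categories of modules in $\B$ over $A$ and
$A'$ \cite{Os}. Their product in $\Pic(\B)$ is the category of modules over
$A\otimes A'$ \cite[Sect.\,3.2]{DN}. So $\M_{\phi\psi}$ has an object $U$ with
internal end $A\otimes A'$, namely the regular module. Lemma \ref{dims}(i) gives
$d_U^2=d_X^2\,d_{X'}^2$. Passing to a simple summand of $U$ yields
$\det(\phi\psi)=\det(\phi)\det(\psi)$.
\end{proof}

We denote the kernel of $\det$ by $\Gamma^\circ$. Its index in $\Gamma$ divides
$2^s$.

\subsection{The order of $\Gamma$}

Let $\Delta$ be the set of divisors $f$ of $n$ with $1<f<n$ and $[n/f]\in E$. Put
$\delta:=1$ if $[n]\in E$, and $\delta:=0$ otherwise.

\begin{thm}\label{main}
Let $\B$ be a weakly integral modular category of dimension $n>1$.
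\\[2pt]
{\rm(i)} $b\,|\Gamma|$ divides $\prod_{f|n,\,f<n}(n-f)$.
\\[2pt]
{\rm(ii)} $b\,|\Gamma^\circ|$ divides $(\tau-1)^\delta\prod_{f\in\Delta}(n-f)$ in
the ring $\mathbb A$.
\end{thm}

Both parts are instances of the following version of Blichfeldt's argument.

\begin{lem}\label{blich}
Let $K$ be a subgroup of $\Gamma$ and $F\in\mathbb Z[x,y]$. Assume that
$F(f_X,\gamma_X)=0$ for all $\phi\in K$ and all $X\in\Irr(\M_\phi)$ with $f_X<n$.
Then $b\,|K|$ divides $F(n,\tau)$ in $\mathbb A$.
\end{lem}

\begin{proof}
By Corollary \ref{values}(i), $\Psi_F$ vanishes on $K\setminus\{1\}$. At the
identity only the invertible objects of $\B$ contribute. By Corollary
\ref{values}(ii) we thus have $\Psi_F(1)=|\Inv(\B)|\,F(n,\tau)/n=F(n,\tau)/b$.
Finally, Corollary \ref{values}(iii) implies that the average
$|K|^{-1}\sum_{\phi\in K}\Psi_F(\phi)=F(n,\tau)/(b\,|K|)$ lies in $\mathbb A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
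(i) Apply Lemma \ref{blich} to $K=\Gamma$ and $F=\prod_{f|n,\,f<n}(x-f)$.
\\[2pt]
(ii) Take $K=\Gamma^\circ$ and $F=(y-1)^\delta\prod_{f\in\Delta}(x-f)$. For
$\phi\in\Gamma^\circ$ and $X\in\Irr(\M_\phi)$ we have $[n/f_X]=[d_X^2]\in E$. If
$1<f_X<n$, then $f_X\in\Delta$. If $f_X=1$, then $\delta=1$, and $\gamma_X=1$ by
Corollary \ref{values}(ii). In both cases $F(f_X,\gamma_X)=0$.
\end{proof}

\begin{rem}
(i) Let $\sigma(n)$ be the number of divisors of $n$. Theorem \ref{main}(i) gives
$|\Gamma|\le n^{\sigma(n)-1}$, which is of the form $\exp(n^{o(1)})$. It also shows
that a prime dividing $|\Gamma|$ divides either $n$, or $a-1$ for some divisor
$a>1$ of $n$.
\\[2pt]
(ii) The function $\Psi_F$ used for part (i) is a non-zero multiple of the regular
character of $\Gamma$. It is also an integer combination of the characters of
$V_0,\dots,V_{\sigma(n)-1}$. Every irreducible representation of $\Gamma$ therefore
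occurs in one of these spaces.
\end{rem}

\subsection{Prime power dimension}

Recall the orders of the isometry groups of non-degenerate quadratic forms over
$\F_p$. For $\epsilon=\pm1$ and any prime $p$,
\begin{equation}\label{even}
  |O^\epsilon_{2m}(\F_p)|=2\,(p^m-\epsilon)\,R\qquad\text{with}\qquad
  R:=\prod_{j=1}^{m-1}(p^{2m}-p^{2j})\,,
\end{equation}
while for odd $p$
\begin{equation}\label{odd}
  |O_{2m+1}(\F_p)|=2\prod_{j=1}^{m}(p^{2m+1}-p^{2j-1})\,.
\end{equation}

\begin{cor}\label{primepower}
Let $\B$ be an integral modular category of dimension $p^k$, with $k\ge1$.
\\[2pt]
{\rm(i)} If $k=2m+1$ and $p$ is odd, then $b\,|\Gamma|$ divides $|O_{2m+1}(\F_p)|$.
\\[2pt]
{\rm(ii)} If $k=2m$ and $\tau=\epsilon\,p^m$ with $\epsilon=\pm1$, then
$b\,|\Gamma|$ divides $|O^\epsilon_{2m}(\F_p)|$.
\\[2pt]
{\rm(iii)} If $k=2m$ and $\tau$ is not real, then $b\,|\Gamma|$ divides both
$|O^+_{2m}(\F_p)|$ and $|O^-_{2m}(\F_p)|$.
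\\[2pt]
The bounds in {\rm(i)} and {\rm(ii)} are attained.
\end{cor}

\begin{proof}
Here $E$ is trivial and $\Gamma^\circ$ has index at most $2$.
\\[2pt]
(i) We have $\delta=0$ and $\Delta=\{p,p^3,\dots,p^{2m-1}\}$. The claim follows from
Theorem \ref{main}(ii) and (\ref{odd}).
\\[2pt]
(ii) Now $\delta=1$ and $\Delta=\{p^2,p^4,\dots,p^{2m-2}\}$. So
$b\,|\Gamma^\circ|$ divides $(\tau-1)R$, and $\tau-1=\epsilon\,(p^m-\epsilon)$.
\\[2pt]
(iii) As in (ii), $b\,|\Gamma^\circ|$ divides $(\tau-1)R$. Hence the integer
$r:=b\,|\Gamma^\circ|/\gcd(b\,|\Gamma^\circ|,R)$ divides $\tau-1$ in $\mathbb A$, and
it then also divides $\bar\tau-1$. It follows that $r$ divides
$\tau\bar\tau-1=p^{2m}-1$, and also $\xi-1$ for the root of unity
$\xi=\tau/\bar\tau\ne1$. All conjugates of $\xi-1$ have modulus at most $2$, so
taking norms gives $r\le2$. If $r=2$, then $p$ is odd. In either case $r$ divides
both $p^m-1$ and $p^m+1$, which proves the claim.
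\\[2pt]
For the last assertion, let $q$ be a non-degenerate quadratic form on $\F_p^k$. The
pointed modular category with twist $\exp(2\pi\mathrm i\,q/p)$ has $b=1$, and its
group of braided autoequivalences is the isometry group of $q$
\cite[Sect.\,8.4]{EGNO}. For $k=2m$ and $q$ of type $\epsilon$ its Gauss sum is
$\epsilon\,p^m$.
\end{proof}

\subsection{Brauer--Picard groups}

We now obtain the theorem of the introduction, in a slightly stronger form.

\begin{thm}\label{brpic}
Let $\C$ be an integral fusion category of dimension $D>1$, and let $s$ be the
number of primes dividing $D$. Then
\begin{equation}
  \frac{D^2}{|\Inv(\Z(\C))|}\;|\BrPic(\C)|\quad\text{divides}\quad
  2^s\,(D-1)\prod_{d|D,\ 1<d<D}(D^2-d^2)\,.
\end{equation}
For $D=p^m$ the right hand side is $|O^+_{2m}(\F_p)|$, and it equals
$|\BrPic(\C)|$ for $\C=\mathrm{Vec}_{(\mathbb Z/p)^m}$.
\end{thm}

\begin{proof}
The center $\B=\Z(\C)$ is an integral modular category with $n=D^2$ and $\tau=D$
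\cite[Thm.\,1.2]{Mu}, and $\Gamma\cong\BrPic(\C)$ \cite[Thm.\,1.1]{ENO2}. Thus $E$
is trivial, $\delta=1$, and $\Delta$ consists of the squares $d^2$ of the divisors
$d$ of $D$ with $1<d<D$. The divisibility follows from Theorem \ref{main}(ii) and
the fact that $[\Gamma:\Gamma^\circ]$ divides $2^s$. For $D=p^m$ compare with
(\ref{even}) and with \cite[Cor.\,1.2]{ENO2}.
\end{proof}

\begin{rem}
(i) The first factor shows that the bound can only be attained when $\Z(\C)$ is
pointed.
\\[2pt]
(ii) Every prime factor of the right hand side is at most $D$. So an invertible
bimodule category over $\C$ cannot have prime order larger than $D$.
\\[2pt]
(iii) If $\C$ is weakly integral but not integral, Theorem \ref{main} still applies
to $\Z(\C)$, but the resulting bound is weaker. If $\C$ is not weakly integral, the
numbers $f_X$ need not be rational, and the argument gives no bound of this kind.
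\end{rem}

\section{The case of Hopf algebra automorphisms}\label{sec5}

In this section $H$ is a semisimple Hopf algebra over $\mathbb C$ of dimension $n$,
and $\Aut(H)$ is its group of Hopf algebra automorphisms, which is finite
\cite{Ra}. Let $\Lambda\in H$ be the integral with $\varepsilon(\Lambda)=1$. By the
theorems of Larson and Radford \cite{LR1,LR2}, $H^*$ is semisimple and its regular
character is $n\Lambda$. In other words, left multiplication by $\alpha\in H^*$ on
$H^*$ has trace $n\,\alpha(\Lambda)$.

The part of the spaces $V_h$ is now played by the tensor powers of $H$. For the
group algebra of a finite group, the following lemma says that the order of the
fixed point subgroup divides the group order. Its proof is a variant of the
argument for the class equation of Kac and Zhu \cite{Zh}.

\begin{lem}\label{lagrange}
For every $\omega\in\Aut(H)$ the trace $\Tr(\omega)$ is a positive divisor of $n$.
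\end{lem}

\begin{proof}
Put $t:=\Tr(\omega)$. Let $\ell_a$ denote left multiplication by $a\in H$, and
define $\xi\in H^*$ by $\xi(a):=\Tr(\ell_a\circ\omega)$. The bijection
$x\otimes y\mapsto x_{(1)}\otimes x_{(2)}y$ of $H\otimes H$ commutes with
$\omega\otimes\omega$, and it intertwines $\ell_a\otimes\mathrm{id}$ with
$\ell_{a_{(1)}}\otimes\ell_{a_{(2)}}$. Therefore
\begin{equation}
  \xi(a_{(1)})\,\xi(a_{(2)})=\Tr\big((\ell_a\circ\omega)\otimes\omega\big)=t\,\xi(a)\,.
\end{equation}
So left multiplication $M$ by $\xi$ on $H^*$ satisfies $M^2=tM$.

The map $\ell_\Lambda\circ\omega$ sends $x$ to $\varepsilon(x)\Lambda$. Hence
$\xi(\Lambda)=1$ and $\Tr(M)=n$. In particular $M$ is not nilpotent, so $t\ne0$ and
$M/t$ is an idempotent. Its rank is $n/t$, which makes $t$ a positive rational
number with $n/t\in\mathbb Z$. Since $\omega$ has finite order, $t$ is also an
algebraic integer.
\end{proof}

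\begin{thm}
The order of $\Aut(H)$ divides $\prod_{d|n,\,d<n}(n-d)$. For $n=p^k$ this number is
$|GL_k(\F_p)|$, and it is attained by the group algebra of $(\mathbb Z/p)^k$.
\end{thm}

\begin{proof}
The function $\omega\mapsto\prod_{d|n,\,d<n}(\Tr(\omega)-d)$ is an integer
combination of the characters of the tensor powers of $H$. An automorphism
$\omega\ne\mathrm{id}$ has finite order, so $\Tr(\omega)\ne n$. By Lemma
\ref{lagrange} the function therefore vanishes away from the identity. Its average
over $\Aut(H)$ is an integer, which is the first claim. For $n=p^k$ the product is
$\prod_{j=0}^{k-1}(p^k-p^j)$.
\end{proof}

\appendix

\section{Gauging a cyclic symmetry}\label{appA}

A braided $G$-crossed fusion category is a $G$-graded fusion category
$\bigoplus_{k\in G}\B_k$, together with an action of $G$ and with coherent
isomorphisms $X\otimes Y\to k(Y)\otimes X$ for $X\in\B_k$. By
\cite[Thm.\,7.12 and Sect.\,8]{ENO2}, a homomorphism
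$G\to\Pic(\B)\cong\Gamma$ comes from a faithfully graded category of this type with
trivial component $\B$ iff two obstructions vanish. The first lies in
$H^3(G,\Inv(\B))$. The second depends on a trivialization of the first and lies in
$H^4(G,\mathbb C^\times)$.

\begin{prop}\label{crossed}
For every $\phi\in\Gamma$ there are a finite cyclic group $G=\langle g\rangle$ and a
faithfully graded braided $G$-crossed fusion category $\B^\times$ with trivial
component $\B$, such that $g$ acts on $\B$ as $\phi$ and $\B_g\simeq\M_\phi$. It has
dimension $|G|\,n$. For $\phi=1$ one can take $G$ trivial.
\end{prop}

\begin{proof}
Let $G_0=\langle\phi\rangle$, and let $G\to G_0$ be a surjection from a cyclic group
with kernel of order $e=|\Inv(\B)|$. Every class in $H^3(G_0,\Inv(\B))$ is the cup
product of a class of degree one with the generator $u$ of $H^2(G_0,\mathbb Z)$.
The inflation of $u$ to $G$ is divisible by $e$, and $e$ annihilates $\Inv(\B)$. So
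the first obstruction vanishes for $G$. The second one vanishes because
$H^4(G,\mathbb C^\times)=0$ for cyclic $G$. The dimension is that of any faithfully
graded extension.
\end{proof}

Let $N=|G|$, and let $\D=(\B^\times)^G$ be the equivariantization. It is a
non-degenerate braided fusion category of dimension $N^2n$
\cite[Sect.\,4.4]{DGNO}, and thus a weakly integral modular category. Its simple
objects with underlying object $\one$ are the characters $\pi\in\widehat G$.

\begin{lem}\label{gauge}
{\rm(i)} A simple object $Z$ of $\D$ whose underlying object lies in $\B_k$
satisfies $\chi_Z(\pi)=\pi(k)$.
\\[2pt]
{\rm(ii)} Let $X$ be a simple object of $\B^\times$ with stabilizer $T\le G$. The
simple objects of $\D$ that lie over the $G$-orbit of $X$ form a single
$\widehat G$-orbit, whose stabilizer is the annihilator of $T$. If $T=G$, then their
underlying object is $X$.
\\[2pt]
{\rm(iii)} Every simple object of $\B_g$ has stabilizer $G$.
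\end{lem}

\begin{proof}
(i) This is the definition of the braiding of $\D$: one of the two braidings of $Z$
and $\pi$ is trivial, and the other is the action of $k$ on $\pi$.%
\footnote{With the opposite convention one gets $\pi(k)^{-1}$. One then uses
$\B_{g^{-1}}$ in Section \ref{sec3}. Its simple objects are the duals of those of
$\B_g$ and have the same dimensions, so the statements are unaffected.}
\\[2pt]
(ii) These simple objects are induced from $X$ together with an irreducible
projective representation of $T$ \cite[Cor.\,2.13]{BN}. As $T$ is cyclic, such
representations are one-dimensional and form a torsor over $\widehat T$.
\\[2pt]
(iii) For simple $X\in\B_g$ the crossed braiding gives
$X\otimes X^*\cong g(X^*)\otimes X$. So the right hand side contains $\one$. This
forces $g(X^*)\cong X^*$, and hence $g(X)\cong X$.
\end{proof}

\section{Motivation from conformal field theory}\label{appB}

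Nothing in this appendix is used in the proofs. When $\B$ is the representation
category of a rational chiral algebra, $V_h$ is the space of conformal blocks on a
closed surface of genus $h$. An element $\phi\in\Gamma$ gives rise to a modular
invariant of automorphism type, and the simple objects of $\M_\phi$ label the
boundary conditions for this invariant. In the language of topological phases,
$\phi$ is an invertible domain wall and the objects of $\M_\phi$ are the twist
defects on which it can end \cite{BBCW}.

The case $I_i=\Irr(\B)$ of (\ref{tr}) reads
$\Tr(\phi\,|\,V_h)=\sum_X(n/d_X^2)^{h-1}$. It computes the partition function of the
product of a surface and a circle, with a domain wall inserted along the surface.
Formulas for traces of automorphisms on conformal blocks were proposed in
\cite{FS} in the context of WZW models.

For the pointed category of a quadratic space $A$ over $\F_p$, the space $V_h$ is
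the permutation representation on $A^h$. The number $f_X$ is then the number of
vectors fixed by $\phi$, and $\det(\phi)$ records the parity of the rank of
$\phi-1$. In this case Theorem \ref{main} reproduces the order of the orthogonal
group. Corollary \ref{primepower} says that no integral modular category of the same
prime power dimension can exceed these orders, whether or not it is pointed.

\end{document}
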